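# Exact Tail of the Energy Spectrum in the FPU Model with Gaussian Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the α-Fermi-Pasta-Ulam (FPU) chain with Gaussian data concentrated on a band of wavenumbers of width $\varepsilon^{1/2}$. Kramer, Biello, and Lvov predicted that the rescaled energy spectrum has a nontrivial limit on the time scale $\varepsilon^{-3/2}$, and asked whether a modified weak turbulence theory could describe it. We prove that the limit exists, for chains of up to $\exp(\varepsilon^{-1/5})$ particles, and that it is the power spectrum of a random Korteweg-de Vries (KdV) wave on the line. We then compute its tail. At every nonzero time, the energy beyond the rescaled wavenumber $K$ is $\exp[-(5+o(1))(\pi^2K/4)^{4/5}]$, whatever the shape of the initial spectrum. Rare tall solitons are responsible. Resonance-broadened three-wave kinetic equations preserve exponential decay, so none of them governs the limit.

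## 1. Introduction

Weak turbulence theory seeks closed equations for the energy spectrum of random dispersive waves. Kramer, Biello, and Lvov [1] tested it on the α-FPU chain with a large-scale Gaussian excitation. They argued formally that energy is first exchanged within a band of width $\varepsilon^{1/2}$, over a time $\varepsilon^{-3/2}$, and they derived a three-wave kinetic equation with broadened resonances for the renormalized spectrum. The scalings matched simulations, but the equation did not. They left open the cause of the failure and the possibility of a repair.

Rigorous work on these scales relies on the KdV approximation. It was justified by Schneider and Wayne [2] and recently extended to rough data and to longer times [3, 4]. Exponential decay of the mode energies was proved for $N\lesssim\varepsilon^{-1/2}$ in [5, 6], and a power-law localization at finite total energy in [7]. None of these results covers an extended random excitation; see the survey [8]. For extended chains one has adiabatic invariants at thermal equilibrium [9], and results on the four-wave kinetic equation of the β-chain [10]. For KdV with Gaussian data, large deviations of the wave height are known in a weakly nonlinear periodic regime [11].

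Here we prove that the renormalized spectrum exists and determine the logarithmic asymptotics of its tail, including the constant. The exponential localization familiar from short chains fails at every nonzero time. To our knowledge the tail law is new for the KdV equation as well.

Several ingredients have predecessors. Frisch and Morf [12] proposed, for a nonlinear Langevin equation, that rare complex singularities control the tail of an averaged spectrum. The use of reflectionless limit potentials follows Remling [13]. Solutions of KdV for bounded smooth data have been built by comparing dyadic truncations [14]; we need a version for unbounded data with a much smaller error. The main new step, Proposition 6, shows that a large fluctuation disperses into a locally reflectionless wave.

Sections 2 and 3 fix the model and the notation. The results are stated in Section 4 and proved in Section 5.

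## 2. Fermi-Pasta-Ulam Model

We use the normalization of [1]. With $r_j=q_j-q_{j+1}$ and $W(r)=r^2/2+\varepsilon r^3/3$, the periodic chain of $N$ particles obeys
$$\dot r_j=p_j-p_{j+1},\qquad \dot p_j=W'(r_{j-1})-W'(r_j).$$
Put $\beta=\varepsilon^{1/2}$ and $L=N\beta$. Write $\hat p_k=\sum_jp_je^{2\pi ikj/N}$, and similarly for $q$ and $r$. The normal modes are
$$a_k=\frac{\hat p_k-i\omega_k\hat q_k}{\sqrt{2\omega_k}},\qquad \omega_k=2|\sin(\pi k/N)|,\qquad -N/2<k\le N/2,\quad k\neq0.$$

Fix an even, continuous, compactly supported $E_0\ge0$ with $\int E_0=2$. This corresponds to unit energy per particle. Initially $\hat p_0=0$, and the $a_k$ are independent centered circular Gaussians with
$$2\omega_k\langle|a_k|^2\rangle/N=\beta^{-1}E_0(k/L).$$
We study the limit
$$\varepsilon\to0,\qquad L\to\infty,\qquad \log N\le\varepsilon^{-1/5}. \tag{1}$$

Since $W$ is unbounded below, very large data must be discarded. Let $\mathcal G$ be the event $\max_j(|p_j(0)|+|r_j(0)|)\le\beta^{-1/4}$. Its complement has probability at most $CN\exp(-c\varepsilon^{-1/4})$, which tends to zero. The rescaled spectrum is the measure
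$$E^{(\varepsilon)}_{\bar t}=\frac1{N^2}\sum_k\big\langle 1_{\mathcal G}\,(|\hat p_k|^2+|\hat r_k|^2)\big\rangle\Big|_{t=\varepsilon^{-3/2}\bar t}\ \delta_{k/L}$$
in the variable $\xi=k/L$.

## 3. Notational Convention

We write the KdV equation as
$$u_t+u_{xxx}-6uu_x=0. \tag{2}$$
The letter $w$ denotes a complex value of $x$. A function is *band-limited* if its Fourier transform is supported in a fixed compact interval. Set
$$\|f\|_*=\sup_x|f(x)|/\log^{1/2}(e+|x|).$$
A band-limited $f$ is reproduced by convolution with an entire kernel that decays rapidly on horizontal strips. Hence
$$\sup_{|w-x|\le Y}|f(w)|\le C_Y\|f\|_*\log^{1/2}(e+|x|),\qquad \sum_{n\in\mathbb Z}\sup_{|w-n|\le Y}|f(w)|^2\le C_Y\|f\|_{L^2}^2. \tag{3}$$
For band-limited stationary Gaussian fields of bounded variance, $\|f\|_*$ has uniformly Gaussian tails. This follows from the Borell-TIS inequality on unit intervals.

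For bounded real $v$, let $H_v=-\partial_x^2+v$. Let $\psi_\pm$ solve $H_v\psi=z\psi$ and be square integrable at $\pm\infty$. We write $z=\zeta^2$ and
$$M_\pm=\psi_\pm'/\psi_\pm,\qquad g=(M_--M_+)^{-1}.$$
Values at real $z$ are limits from above. We call $v$ *reflectionless* if $M_+=\overline{M_-}$ for almost every $z>0$. The following facts are standard.

**(S1)** $M_+$, $-M_-$ and $g$ are Herglotz functions. On the set $|v|\le C$ they depend continuously on $v\in L^2_{\rm loc}$. For bounded $z$ in the upper half-plane, their imaginary parts are at least $c\operatorname{Im}z$ and their moduli at most $C/\operatorname{Im}z$.

**(S2)** For Schwartz $v$ and $\zeta>0$, the hyperbolic distance $d(\zeta)$ between $M_+$ and $\overline{M_-}$ does not depend on $x$. The reflection and transmission coefficients satisfy
$$|R|=|g|\,|M_+-\overline{M_-}|=\tanh(d/2),\qquad |T|^2=4|g|^2\operatorname{Im}M_+|\operatorname{Im}M_-|=\operatorname{sech}^2(d/2).$$

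**(S3)** For a Schwartz solution $v$ of (2), $|R|$ and the spectrum of $H_v$ are conserved. The $\psi_\pm$ and the normalized eigenfunctions can be chosen to satisfy the *Lax system*
$$H_v\psi=z\psi,\qquad \psi_t=(4z+2v)\psi_x-v_x\psi,$$
which preserves Wronskians.

## 4. Renormalized Energy Spectrum

Let $u_0$ be a centered stationary Gaussian field with variance $\sigma^2>0$ and a bounded, compactly supported spectral density. Proposition 5 constructs a spatially stationary solution $u$ of (2) with these data. Define its spectral measure by
$$\langle u(x,\tau)u(0,\tau)\rangle=\int e^{ikx}\,d\mu_\tau(k).$$

**Theorem 1.** *Let $u_0$ have covariance $4\int e^{2\pi i\xi x}E_0(\xi)\,d\xi$. For every $\bar t$, in the limit (1), $E^{(\varepsilon)}_{\bar t}$ converges weakly to the measure $\bar E_{\bar t}$ given by*
$$\bar E_{\bar t}(S)=\tfrac14\,\mu_{\bar t/24}(2\pi S).$$
*Its total mass is $2$.*

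**Theorem 2.** *For every $u_0$ as above and every $\tau\ne0$,*
$$\lim_{K\to\infty}K^{-4/5}\log\mu_\tau(|k|\ge K)=-I,\qquad I=\min_{\kappa>0}\Big(\frac\pi\kappa+\frac{\kappa^4}{2\sigma^2}\Big)=\frac52\Big(\frac\pi2\Big)^{4/5}\sigma^{-2/5}.$$
*For the chain $\sigma^2=8$, so for every $\bar t\neq0$,*
$$\log\bar E_{\bar t}(|\xi|\ge K)\sim-5\,(\pi^2K/4)^{4/5}\qquad(K\to\infty). \tag{4}$$

### 4.1 Scaling Laws

By Theorem 1, the fraction of energy that escapes the scale $\varepsilon^{1/2}$ in a time $O(\varepsilon^{-3/2})$ tends to zero. By Theorem 2, the spectrum does change in that time, since $E_0$ has compact support. This proves both scaling predictions of [1]. Note that $\bar t$ is fixed and that $K\to\infty$ is taken after the limit (1). We make no claim about the later approach to equipartition.

### 4.2 Properties of the Tail

The law (4) depends neither on the time nor on the shape of $E_0$. Its origin is visible in the formula for $I$. An initial well of depth $\kappa^2$ has probability about $e^{-\kappa^4/2\sigma^2}$. It emits the soliton $-2\kappa^2\operatorname{sech}^2\kappa x$, whose energy spectrum decays like $e^{-\pi k/\kappa}$. Wavenumber $k$ is therefore dominated by solitons with $\kappa\propto k^{1/5}$.

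The difficulty is to exclude cheaper mechanisms. For example, a soliton is narrower when it rides on a large positive background. Proposition 6 rules out such configurations at a fixed nonzero time.

### 4.3 Deficiency in Broadened Kinetic Equations

Write $\xi=\xi_1+\xi_2$ and $\varpi=\pi^3\xi\xi_1\xi_2$. For $L\to\infty$, the equation of [1] reads
$$\partial_{\bar t}E(\xi)=\int\xi\,\mathcal K\,\big[\xi E(\xi_1)E(\xi_2)-\xi_1E(\xi)E(\xi_2)-\xi_2E(\xi)E(\xi_1)\big]\,d\xi_1 \tag{5}$$
with $\mathcal K=\pi^2\sin(\varpi\bar t)/\varpi$.

We allow any kernel that is even, is symmetric in $(-\xi,\xi_1,\xi_2)$, and satisfies $|\varpi\mathcal K|\le C$. It may depend on time and on the solution. This includes Lorentzian broadening $\gamma/(\gamma^2+\varpi^2)$ with an arbitrary symmetric width $\gamma$.

Symmetrizing (5) against an even test function $\varphi$, with $\Psi(\xi)=\xi\varphi(\xi)$, gives
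$$\frac{d}{d\bar t}\int\varphi\,dE=\iint\xi\,\mathcal K\,[\Psi(\xi)-\Psi(\xi_1)-\Psi(\xi_2)]\,dE(\xi_1)\,dE(\xi_2). \tag{6}$$
A *weak solution* is a family of even nonnegative measures, of bounded mass, that satisfies the time integral of (6) for all bounded Lipschitz even $\varphi$.

**Theorem 3.** *Every weak solution with data $E_0$ has a finite exponential moment at each time. Hence $\bar E$ does not solve an equation of the form (5) on any interval $[0,\bar t\,]$ with $\bar t>0$.*

The failure observed in [1] thus cannot be cured by a better choice of broadening.

## 5. Derivation of Renormalized Energy Spectrum

In Sections 5.1–5.4, $t$ is the time variable of (2).

### 5.1 Continuation to Complex $x$

**Lemma 1.** *Let $C_0\ge1$ and $Y\ge8$. Suppose that $v$ is real and Schwartz, that $H_v\ge-C_0^2$, and that $|R(\zeta)|\le e^{-Y\zeta}$ for $\zeta\ge C_0$. Then $v=-2(\log D)''$ on $(-Y/4,Y/4)$, where $D$ is analytic in $|w|<Y/4$ and $D(0)=1$. For $|w|\le\varrho<Y/4$ we have $|D(w)|\le C(C_0,\varrho)$.*

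*Proof.* The trace formula of [15] states, with Abel summation, that
$$v(x)=-C_0^2+\int_{-C_0^2}^\infty\Big(1-\frac2\pi\arg g(x;z)\Big)dz.$$
The integrand is at most $1$ in modulus, and for $z>0$ it is at most $|\operatorname{Re}g|/|g|\le|R|$. Thus $|v|\le C(C_0)$, and (S1) applies.

At $x=0$, put $f(\zeta)=M_\pm(\zeta^2)-i\zeta$ for $\pm\operatorname{Im}\zeta>0$. This function is $O(1/|\zeta|)$ at infinity and has no poles with $|\zeta|>C_0$. For large $\operatorname{Im}\zeta$ it has Simon's representation [16],
$$f(\zeta)=-\int_0^\infty A(\alpha)e^{2i\alpha\zeta}\,d\alpha .$$
Invert this along a high horizontal line. For $\alpha>0$ the same integral along a low line vanishes. Subtracting the two and deforming the contours gives
$$-\pi A(\alpha)=\oint_{|\zeta|=r}fe^{-2i\alpha\zeta}d\zeta+\int_{\mathbb R\setminus[-r,r]}[f(\zeta+i0)-f(\zeta-i0)]e^{-2i\alpha\zeta}d\zeta,$$
where the circle is clockwise.

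Average over $r\in[2C_0,3C_0]$. The area integral of the modulus of a Herglotz function over a bounded set is controlled by its value at $i$. So the first term is entire in $\alpha$, with bounds depending only on $C_0$ and $|\alpha|$.

By (S2), the jump in the second term is at most $2e^{-Y|\zeta|}\operatorname{Im}(M_+-M_-)$. Also $\int|\operatorname{Im}M_\pm|(1+z^2)^{-1}dz\le C$. Hence $A$ is analytic in $|\alpha|<Y/4$, with bounds of the same kind.

Let $\Phi(s)=\int_0^{s/2}A$. By the relation between $A$ and the spectral measure [16], the Gelfand-Levitan kernel is $\frac12[\Phi(|s-s'|)-\Phi(s+s')]$. The determinant form of the Gelfand-Levitan solution [17] is $v=-2(\log D)''$ for $x>0$, where $D(x)\ne0$ is the Fredholm determinant of this kernel on $(0,x)$.

After rescaling, $D(w)$ is the determinant on $(0,1)$ of the kernel
$$\tfrac w2\,[\Phi(w|s-s'|)-\Phi(w(s+s'))].$$
Hadamard's inequality gives its analyticity and the bound. The same argument applies to all translates of $v$, so $v$ is real analytic and the formula extends to $x<0$. ∎

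We will use two consequences. First, since $D(0)=1$ for each translate, $v$ is analytic and bounded in a strip, with constants depending only on $C_0$.

Second, if $Y\to\infty$ along a sequence of such potentials, then a subsequence of the determinants converges to an entire function $D$. Away from the zeros of $D$, the potentials converge locally uniformly to $Q=-2(\log D)''$. These zeros are nonreal, and they are exactly the poles of $Q$. We call $Q$ a *limit potential*.

**Lemma 2.** *Let $Q$ be a reflectionless limit potential with $H_Q\ge-\kappa^2$. Then $Q$ has no pole in $|\operatorname{Im}w|<\pi/2\kappa$. If $-\kappa^2$ is its only negative spectral point, then $Q$ is a translate of $-2\kappa^2\operatorname{sech}^2\kappa x$.*

*Proof.* By Marchenko's theorem [18, 19], the reflectionless potentials with $H_Q\ge-\kappa^2$ are the locally uniform limits of the multisolitons
$$-2\partial_x^2\log\det\big[\delta_{ij}c_je^{2\kappa_jx}+(\kappa_i+\kappa_j)^{-1}\big],\qquad c_j>0,\quad 0<\kappa_j\le\kappa.$$
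Those with finitely many negative spectral points are the multisolitons themselves. This gives the second claim.

The matrix is positive definite for real $x$, and it has definite imaginary part for $0<|\operatorname{Im}x|<\pi/2\kappa$. So the multisolitons have no poles in the strip. Lemma 1 applies to them, and Hurwitz's theorem passes the conclusion to $Q$. ∎

We next record the usual WKB iteration. Put
$$f_0=0,\qquad f_{j+1}=\frac{v-f_j'-f_j^2}{2i\zeta},\qquad n_j(x,\zeta)=i\zeta+f_j .$$
The *residual* of a function $n$ is $\operatorname{res}n=n'+n^2+\zeta^2-v$. It vanishes for $n=M_\pm$.

**Lemma 3.** *If $v$ is analytic and $|v|\le m\le|\zeta|^2/4$ on the disc $|w-x|\le2j/|\zeta|$, then $|f_j(x)|\le m/|\zeta|$ and $|\operatorname{res}n_j(x)|\le2^{-j}m$.*

*Proof.* Shrink the radius by $2/|\zeta|$ at each step. Cauchy's estimate and the bound $|f_i|\le|\zeta|/4$ give inductively $|f_{i+1}-f_i|\le2^{-i}m/(2|\zeta|)$. Finally, $\operatorname{res}n_j=2i\zeta(f_j-f_{j+1})$. ∎

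For $\zeta>0$ the Riccati flow acts by hyperbolic isometries. Moreover $M_+\to i\zeta$ at $+\infty$ and $\overline{M_-}\to i\zeta$ at $-\infty$. Hence any $n$ with values in the upper half-plane and $n(\pm\infty)=i\zeta$ satisfies
$$d(\zeta)\le\int\frac{|\operatorname{res}n|}{\operatorname{Im}n}\,dx. \tag{7}$$
If $n$ has jumps, their hyperbolic lengths are added on the right.

**Lemma 4.** *Let $u$ solve (2) with real, entire, Schwartz data, and put $m(x)=\sup_{|w-x|\le1}|u(w,0)|$. Suppose that $m\le C_0^2\lambda^2/4$, that $m(\pm\infty)=0$, and that $\int m\le\lambda^{25}$. Then, for large $\lambda$ and all $t$,*
$$v(x,t)=\lambda^{-2}u(x/\lambda,t/\lambda^3) \tag{8}$$
*satisfies the hypotheses of Lemma 1 with $Y=\lambda/4$.*

*Proof.* The function $v$ solves (2), so by (S3) we may take $t=0$. The spectral bound is clear. For $\zeta\ge C_0$, use (7) with $n_j$ and $j=\lfloor\lambda\zeta/2\rfloor$. This gives $|R|\le C\lambda^{24}2^{-\lambda\zeta/2}\le e^{-\lambda\zeta/4}$. ∎

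### 5.2 Non-Decaying Data

Let $\chi_\ell(x)=\pi^{-1/2}\int_{-\ell}^\ell e^{-(x-y)^2}dy$. It is entire, and $|\chi_\ell(x+iy)|\le e^{y^2}\chi_\ell(x)$. Let $u^\ell$ be the Schwartz solution of (2) with data $\chi_\ell u_0$.

**Proposition 5.** *If $u_0$ is real and band-limited with $\|u_0\|_*<\infty$, then $u^\ell$ converges to a smooth solution $u$ of (2). The map $u_0\mapsto u$ commutes with translations. For $|t|\le t_*$ and $\ell\ge\max(\ell_0(j,t_*),\|u_0\|_*^8)$,*
$$\sup_{|x|\le\ell^{1/2}}|\partial_x^j(u-u^\ell)|\le e^{-\ell^{1/4}}. \tag{9}$$
*Moreover,*
$$|\partial_x^ju(x,t)|\le C_{j,t_*}\big[(1+\|u_0\|_*)^2\log(e+|x|)\big]^{4(j+2)/15}. \tag{10}$$

*Proof.* Take two windows whose defining intervals lie between $[-\ell,\ell]$ and $[-2\ell,2\ell]$. By (3), Lemma 4 applies with $\lambda=\ell^{1/15}$. So both solutions are bounded by $C\lambda^2$ in $|\operatorname{Im}w|\le c/\lambda$ for all time.

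Let $U$ be their sum and $h$ their difference. Put $\nu=\ell^{-2/3}$, $\theta=\operatorname{sech}^2\nu x$ and $\tilde h=h\operatorname{sech}\nu x$. Then, in the $L^2$ norm,
$$\frac d{dt}\|\tilde h\|^2=\int\big[-3\theta'h_x^2+(\theta'''+3\theta U_x-3\theta'U)h^2\big]dx .$$
The right side is bounded in modulus by $C\nu\|\tilde h_x\|^2+C\lambda^3\|\tilde h\|^2$.

Split the Fourier transform of $\tilde h$ at frequency $\ell^{1/3}$. Analyticity in the strip gives
$$\|\tilde h_x\|^2\le\ell^{2/3}\|\tilde h\|^2+\ell^Ce^{-c\ell^{4/15}}.$$
Initially $\|\tilde h\|^2\le\ell^Ce^{-\ell^{1/3}}$. Since $\lambda^3=\ell^{1/5}$, Gronwall's inequality gives $\|\tilde h(t)\|\le e^{-c\ell^{4/15}}$. By interpolation, each derivative obeys a bound of the same form.

Summing over $\ell,2\ell,4\ell,\dots$ proves convergence and (9). The freedom in the choice of windows proves translation covariance.

Taking $\ell=\max(\ell_0,\|u_0\|_*^8)$ gives (10) at $x=0$. The general case follows from $\|u_0(\cdot+x)\|_*\le C\|u_0\|_*\log^{1/2}(e+|x|)$. ∎

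In particular, periodic data give periodic solutions. Stationary Gaussian data give stationary solutions with all moments finite.

### 5.3 Dispersal of a Large Fluctuation

Fix $\tau>0$ and let $\lambda\to\infty$ along a sequence. Consider data
$$u_0=u_1+\lambda^2F,\qquad\|u_1\|_*+\|F\|_{L^2}\le C, \tag{11}$$
where $u_1$ and $F$ are real and band-limited and may depend on $\lambda$. Put $\ell=\lambda^{20}$, and let $v$ be the rescaling (8) of $u^\ell$. Thus
$$v(x,0)=V(x/\lambda),\qquad V=\lambda^{-2}\chi_\ell u_0=\chi_\ell F+O(\lambda^{-2}\log^{1/2}\lambda),$$
uniformly on horizontal strips.

By Lemmas 4 and 1, $v$ and each of its derivatives are bounded uniformly in $x$, $t$ and $\lambda$. So, for bounded $z$, solutions of the Lax system grow at most like $e^{C(|\Delta x|+|\Delta t|)}$. We call this the *crude bound*.

**Proposition 6.** *Let $Q$ be a limit potential of $v(x_\lambda+\cdot,\tau\lambda^3)$, for arbitrary points $x_\lambda$.*

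*(a) $Q$ is reflectionless.*

*(b) If $F$ does not depend on $\lambda$ and $-\kappa^2<0$ lies in the spectrum of $H_Q$, then $x_\lambda/\lambda^3\to4\kappa^2\tau$. In particular there is at most one such $\kappa$.*

*Proof.* We pass to subsequences freely.

*Step 1: growth at nonreal energies.* Let $\mathcal M(t)=\int\theta v^2dx$, where $\theta$ is any translate of $\operatorname{sech}(x/\lambda^4)$. Then $\mathcal M(0)\le C\lambda$ and
$$\mathcal M'=\int\theta'(2vv_{xx}-v_x^2-4v^3)\,dx.$$
After one integration by parts in the $v_x^2$ term,
$$|\mathcal M'|\le C\lambda^{-4}\int\theta|v|\,dx\le C\lambda^{-2}\mathcal M^{1/2}.$$
Hence $\mathcal M\le C\lambda^2$ for $0\le t\le\tau\lambda^3$.

It follows that $v(\lambda^3X+\cdot,\lambda^3s)\to0$ locally, in measure with respect to $(X,s)$ on bounded subsets of $\mathbb R\times[0,\tau]$. Fix a nonreal $z=\zeta^2$ with $\operatorname{Im}\zeta>0$. The gradient of $\log\psi_\pm$ is
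$$\big(M_\pm,\ (4z+2v)M_\pm-v_x\big).$$
It is bounded, and by (S1) it converges in measure to $\pm(i\zeta,4i\zeta^3)$. Uniformly Lipschitz functions whose gradients converge in measure converge uniformly, up to constants. Therefore
$$\log\left|\frac{\psi_\pm(P)}{\psi_\pm(P_0)}\right|=\mp\operatorname{Im}(\zeta\Delta x+4\zeta^3\Delta t)+o(\lambda^3) \tag{12}$$
whenever $P_0$ and $P$ lie in $0\le t\le\tau\lambda^3$ and $P-P_0=(\Delta x,\Delta t)=O(\lambda^3)$.

*Step 2: transmission.* For (a), translate so that $x_\lambda=0$, and fix $J=[\zeta_1,\zeta_2]\subset(0,\infty)$. Call a point *$Y$-good* if $|v(\cdot,0)|\le\zeta_1^2/4$ on the disc of radius $Y\lambda$ around it. By (3), for fixed $Y$ the remaining points are covered by a bounded number of *bad intervals* of length $\lambda$.

Apply (7) with $Y=1$. Use $n=i\zeta$ on the bad intervals and $n=n_{\lfloor\lambda\zeta/2\rfloor}$ elsewhere. The bad intervals contribute $O(\lambda)$, the jumps $O(1)$, and the rest $o(1)$. Thus
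$$|T|^{-1}\le e^{C_1\lambda}\quad\text{on }J. \tag{13}$$

*Step 3: a quiet starting point.* Put $j=\lceil(4C_1+16)\lambda\rceil$ and $n=n_j$, and fix $Y$ with $2j/\zeta_1\le Y\lambda$. Along a subsequence, the centers of the bad intervals for this $Y$, divided by $\lambda^3$, converge in $[-\infty,\infty]$.

Take $\zeta_0$ in the interior of $J$ such that $12\zeta_0^2\tau$ is not one of these finitely many limits. Put $x_0=12\zeta_0^2\tau\lambda^3$ and $P_0=(x_0,0)$. This is the point from which radiation with spectral parameter $\zeta_0$ would reach the origin. For some $c_0>0$, every point within $c_0\lambda^3$ of $x_0$ is $Y$-good.

Let $\eta=\Lambda\lambda^{-2}$, where $c_0\Lambda/4=2C_1+8$. Let $\zeta=s+i\eta$ with $s\in J$. On the good interval we have $s/2\le\operatorname{Im}n\le2s$ and $|\operatorname{res}n|\le Ce^{-(2C_1+8)\lambda}$. The imaginary parts of the two Riccati equations give
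$$2\operatorname{Re}n+(\log\operatorname{Im}n)'\le-\eta/2,\qquad 2\operatorname{Re}M_++(\log\operatorname{Im}M_+)'\le0.$$
With (S1), these imply, for $x_0\le x\le x_0+c_0\lambda^3$,
$$\Big|\exp\int_{x_0}^x(M_++n)\Big|\le C\eta^{-1}e^{-\eta(x-x_0)/4}.$$
Now integrate
$$(M_+-n)'=-(M_++n)(M_+-n)-\operatorname{res}n$$
backward from $x_0+c_0\lambda^3$, and treat $M_-$ by reflection. This yields
$$|M_\pm(P_0)-n(x_0,\pm\zeta)|\le\lambda^Ce^{-(2C_1+8)\lambda}. \tag{14}$$

*Step 4: growth near the real axis.* Fix $x$, put $P=(x,\tau\lambda^3)$, and normalize $\psi_\pm(P_0)=1$. Take a fixed upper half-disc centered at $\zeta_0$, with diameter in $J$. On it the functions
$$h_\pm=\log|\psi_\pm(P)|-\tfrac12\log|M_\pm(P_0)g(P)|\pm\operatorname{Im}(\zeta\Delta x+4\zeta^3\Delta t)$$
are harmonic and continuous up to the boundary.

On the diameter, constancy of the Wronskian and (S2) give
$$|\psi_\pm(P)|^2=\frac{\operatorname{Im}M_\pm(P_0)}{\operatorname{Im}M_\pm(P)}\le\frac{4|M_\pm(P_0)g(P)|}{|T|^2}.$$
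So $h_\pm\le C_1\lambda+\log2$ there, by (13).

On the arc, $\lambda^{-3}h_\pm\to0$ pointwise by (12). Also $\lambda^{-3}h_\pm\le C(1+|\log\operatorname{Im}\zeta|)$, by the crude bound and (S1). Hence the positive part of $h_\pm$ has integral $o(\lambda^3)$ over the arc.

At $s+i\eta$ with $s$ near $\zeta_0$, the Poisson kernel of the arc is $O(\eta)$. Therefore $h_\pm(s+i\eta)\le(C_1+o(1))\lambda$. Moreover,
$$\operatorname{Im}(\zeta\Delta x+4\zeta^3\Delta t)=12\tau\Lambda(s^2-\zeta_0^2)\lambda+o(1).$$
So, for a sufficiently small fixed $\varrho>0$,
$$|\psi_\pm(P)|\le e^{(C_1+2)\lambda}\qquad(\zeta=s+i\eta,\ |s-\zeta_0|\le2\varrho). \tag{15}$$

*Step 5: continuation across the real axis.* Let $\tilde\psi_\pm$ solve the Lax system with value $1$ and $x$-derivative $n(x_0,\pm\zeta)$ at $P_0$. Put
$$\tilde g=\frac{\tilde\psi_+(P)\tilde\psi_-(P)}{n(x_0,-\zeta)-n(x_0,\zeta)}.$$
This function is analytic in a fixed neighborhood of $\zeta_0$ and is bounded there by $e^{C\lambda^3}$. It is purely imaginary for real $\zeta$, because then $\tilde\psi_-=\overline{\tilde\psi_+}$.

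Expand $\tilde\psi_\pm$ in the basis $\psi_+,\psi_-$. By (14), the Wronskian of this basis is bounded away from zero. Then (14) and (15) give
$$|\tilde g-g(P)|\le\lambda^Ce^{-4\lambda}$$
on the segment in (15).

By (S1) and reflection, $|\tilde g|\le C/\eta$ on both long sides of the rectangle $|s-\zeta_0|\le2\varrho$, $|\operatorname{Im}\zeta|\le\eta$. Seen from $|s-\zeta_0|\le\varrho$, the short sides have harmonic measure $O(e^{-c/\eta})$. The two-constants theorem therefore gives $|\tilde g|\le C/\eta$ in this middle part as well.

On the disc $|\zeta-\zeta_0|\le\varrho$, define $G_\lambda=g(P)$ for $\operatorname{Im}\zeta>\eta$ and $G_\lambda=\tilde g$ for $|\operatorname{Im}\zeta|<\eta$. Extend it by $G_\lambda(\bar\zeta)=-\overline{G_\lambda(\zeta)}$. Its two jumps tend to zero uniformly. Since $|G_\lambda|\le C/|\operatorname{Im}\zeta|$, the product $((\zeta-\zeta_0)^2-\varrho^2)G_\lambda$ is uniformly bounded on the boundary circle.

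Pass to the limit in Cauchy's formula for this product. We find that the Green function $g_Q(x;\zeta^2)$ of $Q$ continues analytically through the diameter and is purely imaginary on it.

The interval $J$ and the point $x$ were arbitrary, and only finitely many $\zeta_0\in J$ were excluded. So for almost every $z>0$, $g_Q(x;z)$ is imaginary for all rational $x$, and hence for all $x$. Then $M_--M_+=1/g_Q$ is imaginary and $M_++M_-=\partial_xg_Q/g_Q$ is real. This says $M_+=\overline{M_-}$, and (a) is proved.

*Step 6: negative energies.* Return to the untranslated coordinates and fix $0<\delta<\kappa^2/4$. Choose a compactly supported test function whose spectral measure for $H_Q$ charges $(-\kappa^2-\delta,-\kappa^2+\delta)$. By strong resolvent convergence, its spectral measures for the approximating operators give this interval mass at least $c>0$.

By the Lieb-Thirring inequality, the interval contains at most $\lambda^C$ eigenvalues. So some normalized eigenfunction $\phi$ satisfies
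$$|\phi(x',\tau\lambda^3)|\ge\lambda^{-C},\qquad x'=x_\lambda+O(1). \tag{16}$$
Along a subsequence its eigenvalue $z_\lambda$ tends to $-\kappa_1^2$, with $|\kappa_1^2-\kappa^2|\le\delta$.

Since $F$ is fixed and vanishes at infinity, $|v(x,0)|\le\kappa^2/4$ for $|x|\ge y_0=C\lambda$. Thus $\phi(\cdot,0)$ is bounded and decays exponentially beyond $\pm y_0$. The crude bound and (16) now force $x'=O(\lambda^3)$. We may assume that $x'/\lambda^3\to X$.

Normalize $\psi_+(y_0,0)=1$. The initial Dirichlet operator on $(y_0,\infty)$ is at least $-\kappa^2/4$. So $\psi_+(x',\tau\lambda^3;z)$ is analytic on the disc $|z+\kappa_1^2|\le\kappa^2/4$ and is bounded there by $e^{C\lambda^3}$. At $z_\lambda$ it equals $\phi(x',\tau\lambda^3)/\phi(y_0,0)$, which has modulus at least $\lambda^{-C}$.

Apply the Poisson inequality to $\lambda^{-3}\log|\psi_+|$, using (12) on the boundary circle. The limiting boundary function is harmonic in the disc. Fatou's lemma therefore gives
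$$0\le-(\kappa_1X-4\kappa_1^3\tau).$$
The same argument with $\psi_-$ gives the opposite inequality. So $X=4\kappa_1^2\tau$, and letting $\delta\to0$ proves (b). ∎

### 5.4 Proof of Theorem 2

By the symmetry $(x,t)\to(-x,-t)$, we may assume $\tau>0$. Put $k=\lambda^5$ and
$$Z(y)=\int u(x+y,\tau)\,e^{ikx-bx^2}dx,\qquad b\geq1 .$$
Since $\mu_\tau$ is even,
$$\langle|Z(y)|^2\rangle=\frac\pi b\int e^{-(k-k')^2/2b}\,d\mu_\tau(k'). \tag{17}$$
For data (11) we have $\|u_0\|_*\le C\lambda^2$. By (9) and (10), replacing $u$ by $u^\ell$ changes $Z(y)$ by $O(e^{-\lambda^5})$ for $|y|\le\lambda^3$.

Fix a ball $S=\{\|u_1\|_*\le a_0\}$ of band-limited functions with probability at least $1/2$. Let $\mathcal H$ be the Cameron-Martin space of $u_0$. Its elements are band-limited, and $\|F\|_{L^2}\le C\|F\|_{\mathcal H}$ because the spectral density is bounded.

*Upper bound.* Take $b=1$, fix a large $a_1$, and let
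$$\Omega=\{u_1+\lambda^2F:\ u_1\in S,\ \|F\|_{\mathcal H}\le a_1\}.$$
Borell's isoperimetric inequality [20] gives $\mathbb P(\Omega^c)\le e^{-a_1^2\lambda^4/2}$. By (10) and Cauchy-Schwarz, $\Omega^c$ contributes at most $Ce^{-a_1^2\lambda^4/4}$ to (17).

Fix $\delta\in(0,1)$, and on $\Omega$ put $\kappa=\max(\delta,\sqrt{-\inf V})$. This quantity is bounded on $\Omega$. We claim that, for large $\lambda$ and uniformly on $\Omega$, the function $v(\cdot,\tau\lambda^3)$ is analytic and bounded in
$$|\operatorname{Im}w|\le(1-\delta)\pi/2\kappa.$$
Otherwise there are data and base points $x_\lambda$ along which this fails, with $\kappa\to\kappa_*$. Take a limit potential $Q$. Then $H_Q\ge-\kappa_*^2$, and $Q$ is reflectionless by Proposition 6(a). By Lemma 2, the limiting determinant has no zero in $|w|<\pi/2\kappa_*$. Convergence of the determinants gives a contradiction.

Shifting the contour in $Z$ now yields, on $\Omega$,
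$$|Z(0)|^2\le C\lambda^4e^{-(1-\delta)\pi\lambda^4/\kappa}.$$
On $\Omega$ we have $|V|\le\delta^2$ outside $[-2\ell,2\ell]$. The expected supremum of $|u_0|$ on that interval is $O(\log^{1/2}\lambda)$. So for each $s>\delta$, the Borell-TIS inequality gives
$$\mathbb P(\Omega,\ \kappa\ge s)\le\exp\big[-(s^4/2\sigma^2-o(1))\lambda^4\big].$$
Dividing the range of $\kappa$ into short intervals, we obtain
$$\limsup_{\lambda\to\infty}\lambda^{-4}\log\langle|Z(0)|^2\rangle\le-\min\Big\{(1-\delta)I,\ \frac{(1-\delta)\pi}\delta,\ \frac{a_1^2}4\Big\}.$$
Let $\delta\to0$ and $a_1\to\infty$. By (17), $\mu_\tau([k,k+1])\le\exp[-(I-o(1))k^{4/5}]$. Summing over unit intervals proves the upper bound.

*Lower bound.* Let $\kappa$ now be the minimizer in the definition of $I$. Let $\Gamma$ be the covariance of $u_0$, and put $F=-\kappa^2\Gamma/\sigma^2$. Then $\min F=F(0)=-\kappa^2$ and $\|F\|_{\mathcal H}^2=\kappa^4/\sigma^2$. Since $S$ is symmetric, the Cameron-Martin formula gives
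$$\mathbb P(S+\lambda^2F)\ge\tfrac12e^{-\kappa^4\lambda^4/2\sigma^2}. \tag{18}$$

Take any sequence of data from these events. We have $\inf V\to-\kappa^2$, and $v(\cdot,0)\to-\kappa^2$ locally uniformly. So the lowest eigenvalue tends to $-\kappa^2$.

Let $x_\lambda$ be a maximum point of the positive ground state at time $\tau\lambda^3$, and let $Q$ be a corresponding limit potential. Divided by their maxima, the ground states converge along a subsequence to a bounded solution of $H_Q\phi=-\kappa^2\phi$ with maximum $\phi(0)=1$. Hence $-\kappa^2$ lies in the spectrum of $H_Q$. Proposition 6 and Lemma 2 give
$$Q=-2\kappa^2\operatorname{sech}^2\kappa x,\qquad x_\lambda/\lambda^3\to4\kappa^2\tau.$$

The limiting determinant is therefore $e^{cw}\cosh\kappa w$. Fix a large $\varrho$ and consider the rectangle $|\operatorname{Re}w|\le\varrho$, $0\le\operatorname{Im}w\le\pi/\kappa$. By Hurwitz's theorem, the approximating determinants eventually have exactly one zero $w_\lambda$ there. It is simple, and $w_\lambda\to i\pi/2\kappa$. Thus $v(x_\lambda+w,\tau\lambda^3)$ has principal part $2(w-w_\lambda)^{-2}$ and is uniformly bounded on the boundary of the rectangle.

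Take $b=\delta\lambda^6$ with $0<\delta<\kappa/4\pi$, and take $y=(x_\lambda+y')/\lambda$ with $|y'|\le1/\kappa$. Then
$$Z(y)=\lambda\int v(x_\lambda+w,\tau\lambda^3)\,e^{\lambda^4[i(w-y')-\delta(w-y')^2]}\,dw+O(e^{-\lambda^5}).$$
Move the segment $[-\varrho,\varrho]$ to the other three sides of the rectangle. The contributions to the integral are as follows.

- The top side gives $O(e^{-3\pi\lambda^4/4\kappa})$.
- The vertical sides and the rest of the real axis obey the same bound, if $\varrho$ is large depending on $\delta$.
- The residue has modulus at least $c\lambda^4e^{-\lambda^4\operatorname{Im}w_\lambda}$, because $\operatorname{Re}(w_\lambda-y')^2\le0$ and $|i-2\delta(w_\lambda-y')|\ge1/2$.

The residue dominates. Since the sequence of data was arbitrary,
$$\int_{|y|\le\lambda^3}|Z(y)|^2dy\ge e^{-(\pi/\kappa+o(1))\lambda^4}$$
uniformly on the event in (18). Stationarity then gives $\langle|Z(0)|^2\rangle\ge e^{-(I+o(1))\lambda^4}$.

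For any $\vartheta\in(0,1)$, formula (17) implies
$$\langle|Z(0)|^2\rangle\le\mu_\tau\big(|k'|\ge(1-\vartheta)k\big)+Ce^{-\vartheta^2\lambda^4/2\delta}.$$
Choose $\delta<\vartheta^2/4I$, so that the last term is negligible, and then let $\vartheta\to0$. This proves the lower bound. Formula (4) follows on setting $k=2\pi\xi$ and $\sigma^2=8$. ∎

### 5.5 Proof of Theorem 1

Here $t$ is the time of the chain, with $|t|\le C\beta^{-3}$. We extend the chain periodically to $\mathbb Z$ and put $\theta_j=e^{-\beta^3|j|}$. The argument is a localized form of the corrector and energy method of [2].

*A priori bound.* The local energy $e_j=p_j^2/2+W(r_j)$ satisfies
$$\dot e_j=p_jW'(r_{j-1})-p_{j+1}W'(r_j).$$
As long as $\varepsilon\max|r_j|\le1/4$, summation by parts and Gronwall's inequality give
$$\sum_j\theta_{j-i}\,e_j(t)\le C\sum_j\theta_{j-i}\,e_j(0)\qquad\text{for all }i. \tag{19}$$
On $\mathcal G$ this implies $|p_i|+|r_i|\le C\beta^{-7/4}$, and so $\varepsilon|r_i|\le C\beta^{1/4}$. By continuity, the solution exists and obeys these bounds on the whole time interval.

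*Approximate solution.* Separating right- and left-moving modes, we can write the data as
$$r_j=-\tfrac14\big[u_0^+(X)+u_0^-(-X)\big]_{X=\beta j},\qquad p_j=-\tfrac14\big[u_0^+(X)-u_0^-(-X)\big]_{X=\beta(j-1/2)}.$$
Here $u_0^\pm$ are independent, $L$-periodic, stationary Gaussian fields with covariance
$$\frac4L\sum_{k\ne0}E_0(k/L)e^{2\pi ikx/L}.$$
By Parseval's identity, $\int_0^yu_0^\pm$ has variance at most $C|y|$. Hence the quantities
$$\|u_0^\pm\|_*\qquad\text{and}\qquad\sup_y\,(1+|y|)^{-2/3}\Big|\int_0^yu_0^\pm\Big|$$
are bounded in probability, uniformly in $L$. Until (20) we work on $\mathcal G$ and assume that they are bounded by a fixed constant.

Let $u^\pm$ be the corresponding solutions of (2). Put $U_\pm=-u^\pm/4$ and $\Pi_\pm(y,\tau)=\int_0^yU_\pm$. Evaluate these at $y=\pm X-s$, where $s=\beta t$ and $\tau=\beta^3t/24$. Define
$$b_\pm=U_\pm+\beta^2\big(\tfrac12U_\pm'\Pi_\mp-\tfrac12U_+U_--\tfrac14U_\mp^2\big),$$
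$$\tilde r_j=(b_++b_-)|_{X=\beta j},\qquad\tilde p_j=(b_+-b_-)|_{X=\beta(j-1/2)}.$$
In these variables the equations of the chain read
$$\partial_sb_\pm\pm\nabla\big[b_\pm+\tfrac{\beta^2}2(b_++b_-)^2\big]=0,$$
where $\nabla=\partial_X+\frac{\beta^2}{24}\partial_X^3+\cdots$ is the centered difference quotient of step $\beta$.

At order $\beta^2$, the terms involving only $U_\pm$ cancel because $\partial_\tau U_\pm+U_\pm'''+24U_\pm U_\pm'=0$. The corrector cancels the other terms of that order.

Put $\Lambda=\log(1/\beta)$ and $j_0=\lfloor\beta^{-3}\Lambda^2\rfloor$, and restrict to $|j|\le j_0+1$. By (10), each derivative of $U_\pm$ is $O(\Lambda^C)$ there, and $U_\pm'=O(\Lambda^{4/5})$. Since $\partial_\tau\Pi_\pm=-[U_\pm''+12U_\pm^2]_0^y$, we also have $\Pi_\pm=O(\beta^{-4/3}\Lambda^C)$. Consequently:

- $b_\pm-U_\pm=O(\beta^{2/3}\Lambda^C)$;
- $(\tilde r,\tilde p)$ solves the chain equations, in the time $t$, up to an error $O(\beta^{11/3}\Lambda^C)$;
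- $\varepsilon|\dot{\tilde r}_j|\le C\beta^3\Lambda^{4/5}$.

*Error estimate.* Write $\delta r=r-\tilde r$, $\delta p=p-\tilde p$ and $f_j=W'(r_j)-W'(\tilde r_j)$. The relative energy
$$h_j=\tfrac12\delta p_j^2+W(r_j)-W(\tilde r_j)-W'(\tilde r_j)\delta r_j$$
is comparable to $\delta p_j^2+\delta r_j^2$. It satisfies
$$\dot h_j=\delta p_jf_{j-1}-\delta p_{j+1}f_j+\varepsilon\dot{\tilde r}_j\,\delta r_j^2+O(\beta^{11/3}\Lambda^Ch_j^{1/2}).$$
Let $\mathcal N=\beta^3\sum_{|j|\le j_0}\theta_jh_j$. The boundary fluxes carry a factor $O(e^{-\Lambda^2})$, so they are negligible by the a priori bound. Therefore
$$|\dot{\mathcal N}|\le C\beta^3\Lambda^{4/5}\mathcal N+C\beta^{13/3}\Lambda^C,\qquad\mathcal N(0)\le C\beta^{4/3}\Lambda^C.$$
Since $e^{C\Lambda^{4/5}}=\beta^{-o(1)}$, we conclude that
$$\mathcal N(t)\le\beta^{4/3-o(1)}. \tag{20}$$

*Convergence of the spectrum.* With $U_\pm$ evaluated at $X=\beta j$, put
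$$d_j=1_{\mathcal G}\big[(r_j-U_+-U_-)^2+(p_j-U_++U_-)^2\big].$$
By (20), $\beta^3\sum_{|j|\le j_0}\theta_jd_j\to0$ in probability. Its second moment is bounded, by (19), (10) and stationarity. So it also tends to zero in mean. The sequence $d_j$ is stationary, and hence $\langle d_0\rangle\to0$. Uniformly in $j$, therefore,
$$\int e^{2\pi i\xi\beta j}\,dE^{(\varepsilon)}_{\bar t}=\langle1_{\mathcal G}(r_jr_0+p_jp_0)\rangle=\tfrac14\langle u^+(\beta j,\tau)u^+(0,\tau)\rangle+o(1). \tag{21}$$

As $L\to\infty$, the covariance of $u_0^+$ converges, with all derivatives, to that of $u_0$. So $\chi_\ell u_0^+\to\chi_\ell u_0$ in law in every Sobolev space. Continuity of the KdV flow on these spaces, together with (9) and (10), shows that the covariance in (21) converges locally uniformly to that of $u(\cdot,\tau)$.

Since $|\beta\xi|\le1/2$ on the support of $E^{(\varepsilon)}_{\bar t}$, the cases $j=0,1$ of (21) give $\int(\beta\xi)^2dE^{(\varepsilon)}_{\bar t}\to0$. We may therefore pass from the lattice points $\beta j$ to arbitrary real $x$. Lévy's continuity theorem gives the weak convergence.

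Finally, the periodic flow conserves the $L^2$ norm. So $\langle u^+(0,\tau)^2\rangle\to8$, and the limit has mass $2$. ∎

*Remark.* The upper bound on $N$ serves only to make $\mathcal G$ likely. If $W''=1+2\varepsilon r$ is truncated to the range $[\frac12,\frac32]$, then (19) holds for all data. The same proof then gives Theorem 1 without $\mathcal G$ and with no upper bound on $N$.

### 5.6 Proof of Theorem 3

For $b>0$ and $n$ with $e^{bn/2}\ge2$, put
$$\Psi(\xi)=\operatorname{sgn}(\xi)\big(e^{b\min(|\xi|,n)}-1\big).$$
We claim that
$$|\Psi(\xi_1+\xi_2)-\Psi(\xi_1)-\Psi(\xi_2)|\le|\Psi(\xi_1)\Psi(\xi_2)|. \tag{22}$$
Suppose first that $\xi_1,\xi_2\ge0$. If $\xi_1+\xi_2\le n$, then (22) is an equality. Otherwise the expression inside the absolute value lies between $-\min_i\Psi(\xi_i)$ and $\Psi(\xi_1)\Psi(\xi_2)$, and $\max_i\Psi(\xi_i)\ge1$. If $\xi_1\ge-\xi_2>0$, apply the first case to the pair $(\xi_1+\xi_2,-\xi_2)$ and use monotonicity. The remaining cases follow by symmetry.

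The function $\varphi=\Psi/\xi$ is positive, bounded, even and Lipschitz. Put $m(\bar t)=\int\varphi\,dE_{\bar t}$. Since $|\xi\mathcal K|\le C/|\xi_1\xi_2|$, (6) and (22) give
$$m(\bar t)\le m(0)+C\int_0^{\bar t}m(s)^2\,ds.$$
As $b\to0$, $m(0)\to0$ uniformly in $n$. Given $\bar t$, choose $b$ so that $2C\bar t\,m(0)\le1$ for all $n$. Then $m(\bar t)\le2m(0)$. Letting $n\to\infty$ gives $\int e^{b|\xi|/2}dE_{\bar t}<\infty$.

By (4), $\bar E_{\bar t}$ has no exponential moment for $\bar t\neq0$, so it is not a weak solution. ∎
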